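\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{note}{Remark}
\newcommand{\bpf}{\begin{IEEEproof}}
\newcommand{\epf}{\end{IEEEproof}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{P_{\rm out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\s}{\mathsf}

\begin{document}

\title{Half-Duplex Cooperative Wireless Networks: When the Diversity-Multiplexing Tradeoff Can Be Computed and When It Cannot Be Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider single-source single-sink relay networks of arbitrary topology, with slow Rayleigh fading and with channel knowledge only at the receivers. The optimal diversity-multiplexing tradeoff (DMT) with half-duplex relays has been found only for special families. We address the general problem.

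Call a network \emph{nested} if, of any two half-duplex relays, one can be reached from the other by a directed path. Every network with bidirectional links is nested. We prove that the DMT of a nested network consists of finitely many algebraic arcs, and we give an algorithm that outputs the entire curve exactly.

Without nesting the DMT cannot even be approximated. There is an absolute constant $\eps>0$ for which no algorithm can tell networks with $d(r)\ge1$ from networks with $d(r)\le1-\eps$. This holds for acyclic networks in which all relays are half-duplex. It follows that every effective method of proving converses is loose by at least $\eps$ on some network.

Along the way, we reduce the DMT of any network to a scheduling problem, and we give a test for Diophantine equations whose soundness depends neither on the equations nor on the size of their solutions.
\end{abstract}

\section{Introduction}

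\subsection{Prior Work}

Zheng and Tse \cite{ZT} introduced the DMT for point-to-point channels. Azarian, El Gamal and Schniter \cite{AES} used it to compare half-duplex protocols, and Yuksel and Erkip \cite{YE} derived cut-set bounds on it.

Sreeram, Birenjith and Kumar \cite{SBK} took up multi-hop networks, mainly with bidirectional links. They showed that the maximum diversity is the min-cut, and they found the whole curve for several families of parallel-path networks and for shallow layered networks. For deeper layered networks and for multi-antenna nodes their bounds do not meet in general. Related results are due to Gharan, Bayesteh and Khandani \cite{GBK}.

For full-duplex relays, the quantize-map-and-forward scheme of Avestimehr, Diggavi and Tse \cite{ADT} attains the cut-set bound on the DMT. It also comes within a constant of the cut-set rate of any given half-duplex schedule \cite{ADT,OD}. What remains is the choice of schedule, which each relay has to make without seeing the whole channel.

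This choice has been analyzed one topology at a time. Pawar, Avestimehr and Tse \cite{PAT} treated isolated single-antenna relays with a direct link. G\"und\"uz, Goldsmith and Poor \cite{GGP} treated the two-hop MIMO line. The MIMO relay channel was solved for static schedules in \cite{LVY}, and for schedules chosen with global channel knowledge by Karmakar and Varanasi \cite{KV}. Kolte, \"Ozg\"ur and Diggavi \cite{KO,KOD} proved a converse specific to local channel knowledge, for one relay. The DMT of general half-duplex networks is stated as an open problem in \cite{KO}.

\subsection{Classification of Networks}

A network is a finite directed graph with a source $\s s$ and a sink $\s d$. The other nodes are relays. A bidirectional link is a pair of opposite edges. Nodes with no directed path to the sink have no effect, and we assume there are none. Each node is full-duplex or half-duplex, and has specified numbers of transmit and receive antennas, as in \cite{ADT}.

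\begin{defn}
The channels \emph{upstream} of a node $v$ are those on edges entering $v$, or entering a node from which $v$ can be reached. A network is \emph{nested} if, of any two half-duplex relays, one can be reached from the other.
\end{defn}

Nested networks include all full-duplex networks, all networks with one half-duplex relay, all directed lines and all networks with bidirectional links. The last class contains the parallel-path and layered networks of \cite{SBK}, with any numbers of antennas.

\subsection{Setting and Channel Model}

We make the following assumptions.
\begin{enumerate}
\item Each edge carries a matrix of $\mathcal{CN}(0,1)$ coefficients. All coefficients are independent and stay fixed during a codeword. We write $H$ for the matrix of all coefficients, with zeros where there is no edge, and $N$ for their number.
\item A listening node receives the sum of its incoming signals plus $\mathcal{CN}(0,I)$ noise. At each instant a half-duplex node either transmits or listens. This \emph{mode} may depend on everything the node has observed.
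\item For every $H$, each antenna has average power at most $\rho$.
\item A node knows only the matrices on its incoming edges. Nodes may share randomness that is independent of $H$.
\end{enumerate}

\subsubsection{Diversity-Multiplexing Tradeoff}
Let $P_e(\rho,r)$ be the infimum of the error probability over all block lengths and all codes of rate at least $r\log\rho$. For $r>0$ put
\[
d(r)=\liminf_{\rho\to\infty}\,-\log_\rho P_e(\rho,r),
\]
and define $d^+(r)$ in the same way with $\limsup$. Since the block length is unrestricted, this is the outage formulation used in \cite{SBK}. Constants may depend on the network unless they are called absolute.

\subsection{Results}

Table~\ref{tab:sum} lists the results. A function is \emph{semialgebraic} if its graph is described by finitely many polynomial equations and inequalities.

\begin{table}[h]
\caption{Summary of Results}\label{tab:sum}
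\centering
\begin{tabular}{||l|l|l||}
\hline\hline
Network & DMT & Reference\\
\hline\hline
Arbitrary & Outage exponent of the best schedule based on upstream channels & Theorem~\ref{thm:policy}\\
Nested & Semialgebraic; the whole curve is computable exactly & Theorem~\ref{thm:nested}\\
Bidirectional & As above, and equal to the cut-set bound with global scheduling & Corollary~\ref{cor:bi}\\
Directed acyclic & Not computable to within an absolute constant & Theorem~\ref{thm:hard}\\
Directed acyclic & Every effective converse is loose by an absolute constant & Corollary~\ref{cor:conv}\\
\hline\hline
\end{tabular}
\end{table}

These results have limits. The algorithm for nested networks is not efficient. The constant $\eps$ is small, and we do not evaluate it. The hard networks contain multi-antenna nodes, so the case of non-nested networks with only single-antenna nodes is left open.

\section{Relation to Existing Literature}

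\begin{enumerate}
\item \emph{The scheduling problem.} The coding argument behind Theorem~\ref{thm:policy} is that of \cite{ADT,OD,NNC}. We include it because our schedules depend on the channel. The alternation of fading and scheduling moves in Section~\ref{sec:nested} extends the one-relay bound of \cite{KO,KOD}.

\item \emph{Evaluating outage exponents.} Exact evaluations such as \cite{ZT,LVY,KV} rest on eigenvalue distributions derived for the channel at hand. We use instead the preparation theorem of real algebraic geometry \cite{DS}. Its use for estimating integrals follows \cite{CLR}. Here the integrals are interleaved with optimizations.

\item \emph{Undecidability in information theory.} Li \cite{Li} proved that network coding is undecidable, and Elkouss and P\'erez-Garc\'ia \cite{EP} proved that the capacity of channels with memory is uncomputable. Our networks are memoryless once the fading is fixed, and the capacity of each realization is known to within a constant, which the DMT ignores. The difficulty comes entirely from scheduling with partial information.

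\item \emph{Linearity testing.} Section~\ref{sec:game} uses the test of Blum, Luby and Rubinfeld \cite{BLR}, their majority argument, and the Fourier analysis of \cite{BCHKS}. Encoding a witness by a character is a standard idea from probabilistically checkable proofs. What we add is a test for products of unbounded integers, and its realization by fading channels.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:general} develops tools valid for all networks. Section~\ref{sec:nested} treats nested networks. Section~\ref{sec:game} describes the test for Diophantine equations, and Section~\ref{sec:hard} builds it into a network.

\section{Techniques and General Results for Cooperative Networks}\label{sec:general}

\subsection{Cut Values}

For a matrix $M$ put $\varphi(M)=\log_\rho\det(I+\rho MM^\dagger)$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:minor}
\varphi(M)=\max_{M'}\big\{\operatorname{order}(M')+\log_\rho|\det M'|^2\big\}+o(1)
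\end{equation}
uniformly in $M$. The maximum is over square submatrices, including the empty one, and $\varphi(M)$ is at least each term. The function $\varphi$ does not increase on passing to a submatrix, and it is subadditive under a partition of the rows or of the columns. If all entries have modulus at most $\ln\rho$, then a single row or column has $\varphi\le1+o(1)$.

A \emph{cut} is a set $\Omega$ of nodes that contains $\s s$ but not $\s d$. Given the modes $S$ of the half-duplex relays, let $H_{\Omega,S}$ be the submatrix of $H$ from the transmitting antennas in $\Omega$ to the listening antennas outside $\Omega$. Here the source always transmits, the sink always listens, and full-duplex relays do both.

\begin{defn}
A \emph{policy} $\pi$ consists of a random element $\xi$ independent of $H$ and, for each half-duplex relay, a mode that is a measurable function of $\xi$ and of the channels upstream of that relay. Put
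\[
C_\pi(H)=\min_\Omega\ \E_\xi\,\varphi(H_{\Omega,S(\xi,H)}),\qquad
\Po(\rho,r)=\inf_\pi\Pr\{C_\pi(H)<r\}.
\]
We call the expectation the \emph{value} of the cut $\Omega$.
\end{defn}

\subsection{Policies Determine the DMT}

\begin{lem}\label{lem:sandwich}
Let $0<r'<r<r''$. There is $c>0$ such that, for all large $\rho$,
\[
c\,\Po(\rho,r')\le P_e(\rho,r)\le\Po(\rho,r'').
\]
\end{lem}

\bpf
\emph{Lower bound.} Given a code of length $n$, let $\xi$ consist of a uniform time index, the message, all the noise and the shared randomness. By induction on time, the mode of each relay is a function of $\xi$ and of its upstream channels. So the code defines a policy $\pi$.

Fix $H$ and $\Omega$, and regard the modes as part of the channel inputs. Fano's inequality and the cut-set argument \cite{EK} give
\[
(1-P_e(H))\,nr\log\rho-1\le\sum_{t=1}^n I(X_{\Omega,t},S_{\Omega,t};Y_{\Omega^c,t}\mid X_{\Omega^c,t},S_{\Omega^c,t}).
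\]
Conditioning on all the modes changes each term by at most one bit per node. If $\rho_S$ is the mean total power given the modes $S$, the remaining information is at most $\varphi(H_{\Omega,S})\log\rho+N\log(1+\rho_S/\rho)$. By Jensen's inequality the last term averages to $O(1)$. Hence $(1-P_e(H))r\le C_\pi(H)+o(1)$, uniformly in the code. The error probability is therefore bounded away from zero whenever $C_\pi(H)<r'$.

\emph{Upper bound.} Fix $\rho$ and $\pi$, and let $\hat H$ be a fine finite quantization of $H$. By martingale convergence we may let the modes depend on $H$ only through $\hat H$, changing $C_\pi$ arbitrarily little in probability. We may also assume that all entries of $\sqrt\rho\,(H-\hat H)$ are bounded by $1$, outside an event of arbitrarily small probability.

In a preamble the edges are activated one at a time, and each node forwards the quantized channels it has learned. Every gain is nonzero almost surely. So a preamble of fixed length tells every node its upstream part of $\hat H$, with arbitrarily small failure probability. Its cost in rate vanishes with the block length.

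Now use $B$ blocks of length $n$. In each block the modes are given by the same shared i.i.d.\ samples $\xi_1,\dots,\xi_n$. Each listening node rounds its samples to Gaussian integers. The \emph{history} of a node is the list of its rounded samples in earlier blocks, together with the message if it is the source. For each node, block and history, draw an independent codeword with entries uniform on the disc of radius $\sqrt\rho$. Nodes send these codewords at their transmitting instants.

The rounded samples equal the rounded values of $\hat Hx$ plus an integer error sequence $e$. With probability tending to one, $e$ has energy $O(nB)$, and there are $2^{O(nB)}$ such sequences. A message $m$ and a sequence $e$ determine a run of the network. The sink looks for a pair $(m',e')$ whose run reproduces its own history.

Fix $(m,e)$ and $(m',e')$ with $m\ne m'$. Let $\Omega_b$ be the set of nodes whose histories before block $b$ differ in the two runs. If the sink confuses the runs, then $\Omega_1\subseteq\dots\subseteq\Omega_{B+1}$ are cuts. With $\nu$ nodes, at least $B-\nu$ blocks have $\Omega_b=\Omega_{b+1}$. In such a block, given the past, the nodes of $\Omega_b$ send independent codewords in the two runs, and the other nodes send equal ones. The nodes outside $\Omega_b$ then receive equal samples at a given instant with probability $O(\rho^{-\varphi(H_{\Omega_b,S})})$. To see this, keep the rows and columns of the best minor in \eqref{eq:minor} and condition on all other inputs.

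Take a union bound over $m'$, $e$, $e'$ and the at most $(B+2)^\nu$ chains of cuts, and apply the law of large numbers to the $\xi_t$. The error probability tends to zero with $n$ whenever
\[
r\log\rho<(1-\nu/B)\,C_\pi(H)\log\rho-O(1),
\]
where the constant depends only on the network. For large $B$ and $\rho$ this holds whenever $C_\pi(H)\ge r''$.
\epf

\begin{thm}\label{thm:policy}
For $r>0$, the numbers $d(r)$ and $d^+(r)$ are the lower and upper limits of $-\log_\rho\Po(\rho,r)$. Both are continuous in $r$ and at most $N$.
\end{thm}

\bpf
With probability at least a constant times $\rho^{-N}$, all coefficients have modulus below $\rho^{-1/2}$, and then $C_\pi=o(1)$. So both limits are at most $N$.

Take a policy for SNR $\rho^{1+\kappa}$ and apply it, at SNR $\rho$, to $\rho^{-\kappa/2}H$. The density of this matrix is at most $\rho^{\kappa N}$ times that of $H$. Hence
\begin{equation}\label{eq:scale}
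\Po(\rho,(1+\kappa)r)\le\rho^{\kappa N}\Po(\rho^{1+\kappa},r).
\end{equation}
Both limits are non-increasing in $r$, and by \eqref{eq:scale} they drop by at most $\kappa N$ between $r$ and $(1+\kappa)r$. So they are continuous, and Lemma~\ref{lem:sandwich} identifies them with $d$ and $d^+$.
\epf

\subsection{Links that Rarely Fail}

Suppose that some coefficients are declared \emph{fragile}. An \emph{$s$-block} is a submatrix of the matrix of one edge that has no fragile entry and whose two dimensions differ by at least $s$. Its \emph{size} is its smaller dimension.

\begin{lem}\label{lem:robust}
Let $\eps>0$. Outside an event of probability $O(\rho^{-s\eps})$ the following holds. Let a submatrix $M$ of $H$ contain $s$-blocks $B_1,\dots,B_l$ and a submatrix $T$ whose nonzero entries are all fragile, no two of these sharing a row or a column. Then
\[
\varphi(M)\ge\varphi(T)+\sum_j\operatorname{size}(B_j)-\eps-o(1).
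\]
\end{lem}

\bpf
Start from the best minor of $T$ in \eqref{eq:minor}, and enlarge it one block at a time. When the current minor is bordered by the rows and columns of $B_j$, the Schur complement is $B_j-K$, where $K$ depends only on entries outside $B_j$. Adjoin the largest maximal minor of $B_j-K$. This multiplies the squared modulus of the determinant by some $\mu_j$.

Up to a constant, $\mu_j$ is at least the Gram determinant of the rows or columns of $B_j-K$, whichever are fewer. That determinant is a product of squared distances from each vector to the span of the preceding ones. Given the preceding vectors, each distance is the norm of a shifted standard Gaussian vector of complex dimension at least $s+1$. Hence $\E\mu_j^{-s}=O(1)$, conditionally on all entries outside $B_j$. Those entries determine $\mu_1,\dots,\mu_{j-1}$, so $\E\prod_j\mu_j^{-s}=O(1)$. Apply Markov's inequality and a union bound over the finitely many configurations.
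\epf

\subsection{Replacing Full-Duplex Relays}

\begin{lem}\label{lem:split}
Given a network and rationals $0<r<r'$, one can compute a network with only half-duplex relays whose outage probability $\Po'$ satisfies
\[
\Po(\rho,r)\le\Po'(\rho,r)\le\Po(\rho,r')+O(\rho^{-2}).
\]
The construction preserves acyclicity.
\end{lem}

\bpf
Replace each full-duplex relay $v$ by half-duplex relays $v^-$ and $v^+$. The first takes over the receive antennas and incoming edges of $v$. The second takes over its transmit antennas and outgoing edges. Join them by an edge $v^-\to v^+$ with many antennas at both ends.

Fix the coefficients of the new edges, and consider only cuts that separate no pair $v^\pm$. A policy for the new network then induces a policy for the old one with cut values at least as large. This gives the first inequality.

For the second, put $\kappa=1-r/r'$. With probability $\kappa$, let every $v^-$ transmit and every $v^+$ listen. Otherwise let every $v^-$ listen and every $v^+$ transmit, and follow the old policy. By Lemma~\ref{lem:robust}, with enough antennas every new edge has $\kappa\varphi\ge r$, outside probability $O(\rho^{-2})$. This handles the cuts with some $v^-\in\Omega$ and $v^+\notin\Omega$. For any other cut, put $v$ on the side of $v^+$. The new cut has at least $1-\kappa$ times the value of this old cut.
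\epf

\section{Nested Networks}\label{sec:nested}

We use Tarski's effective quantifier elimination over the reals \cite{BPR}, and the semialgebraic case of the following result.

\begin{lem}[Preparation theorem \cite{DS}]\label{lem:prep}
Let $f_1,\dots,f_k$ be semialgebraic functions of $(z',t)\in\R^n\times\R$. Then $\R^{n+1}$ is covered by finitely many semialgebraic sets, on each of which
\[
f_i(z',t)=a_i(z')\,|t-c(z')|^{q_i}\,u_i(z',t),\qquad |u_i-1|<\tfrac12,
\]
for some rationals $q_i$ and semialgebraic functions $a_i$ and $c$, with $t\ne c(z')$.
\end{lem}

If the $f_i$ are defined over $\mathbb Q$, such data can be found by an algorithm. For given exponents and degrees, the existence of the data is a first-order statement, so they exist with real algebraic coefficients. We may therefore enumerate candidates and check each by quantifier elimination.

Put $B=N+1$. We consider functions $\Phi(z,\rho;p,r,b)$ with values in $[\rho^{-B},1]$. Here $z\in[-1,1]^n$, $\rho\ge2$, the vector $p$ ranges over a unit cube, and $r,b>0$.

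\begin{defn}
The function $\Phi$ is \emph{tame} if the domain of $(z,\rho)$ has a finite semialgebraic partition, on each piece of which
\[
\log_\rho\Phi=G(\log_\rho f_1,\dots,\log_\rho f_k;\,p,r,b)+o(1).
\]
The $f_i$ are positive semialgebraic functions of $(z,\rho)$. The function $G$ is semialgebraic, takes values in $[-B,0]$ and is Lipschitz in its first $k$ arguments. The Lipschitz constant and the $o(1)$ are uniform in $z$ and $p$, and all the data are defined over $\mathbb Q$.
\end{defn}

\begin{lem}\label{lem:tame}
Tameness is preserved by minimizing over a coordinate of $p$ and by averaging over a coordinate of $z$. In both cases the new data can be computed from the old.
\end{lem}

\bpf
For minimization, replace $G$ by its infimum over that coordinate.

For averaging over $z_n$, let $z'$ denote $\rho$ together with the other coordinates. Apply Lemma~\ref{lem:prep}, and refine to a cell decomposition. Each fibre of a cell is then a point, or an interval on one side of $c(z')$. Put $t=|z_n-c(z')|$. Discarding the part $t<\rho^{-B-1}$ changes the average by $O(\rho^{-B-1})$, which is negligible because $\Phi\ge\rho^{-B}$.

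A remaining fibre is an interval $t_0<t<t_1$, with endpoints semialgebraic in $z'$ and $\ln(t_1/t_0)=O(\ln\rho)$. Put
\[
\psi(w)=w+G\big((\log_\rho a_i+q_iw)_{i\le k};\,p,r,b\big).
\]
Up to a factor $\rho^{o(1)}$, the fibre contributes $\int_{t_0}^{t_1}\rho^{\psi(\log_\rho t)}\,dt/t$. Let $\psi^*$ be the maximum of $\psi$ between $\log_\rho t_0$ and $\log_\rho t_1$. The integral is at most $\ln(t_1/t_0)\,\rho^{\psi^*}$. Since $\psi$ is Lipschitz, it is at least a constant times $\min\{1,\ln(t_1/t_0)\}\,\rho^{\psi^*}$. So the exponent of the contribution is
\[
\psi^*+\log_\rho(1-t_0/t_1)+o(1).
\]
This is a semialgebraic Lipschitz function of the logarithms of $a_i$, $t_0$, $t_1$ and $1-t_0/t_1$.

Finally, partition the domain of $z'$ according to which cells have nonempty remaining fibres. On each part take the largest of their exponents, and truncate it to $[-B,0]$.
\epf

\begin{thm}\label{thm:nested}
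For every nested network, $d=d^+$, and $d$ is a continuous semialgebraic function on $r>0$. There is an algorithm that takes the network and outputs a description of the graph of $d$ by polynomial equations and inequalities with integer coefficients.
\end{thm}

\bpf
\emph{Step 1: uniform fading.} Let $P^\square(\rho,r)$ be the outage probability when the $2N$ real coordinates of $H$ are uniform on $[-1,1]$. The Gaussian density is bounded below on this cube, so $P^\square=O(\Po)$. On the other hand, $\rho^{-\kappa/2}H$ lies in the cube except with probability smaller than any power of $\rho$, and its density is $O(\rho^{\kappa N})$. As in \eqref{eq:scale},
\[
\Po(\rho,(1+\kappa)r)\le O(\rho^{\kappa N})\,P^\square(\rho^{1+\kappa},r)+O(\rho^{-B}).
\]
By continuity of $d$ and $d^+$, they are also the lower and upper exponents of $P^\square$. We use the uniform law from now on.

\emph{Step 2: a soft threshold.} Put
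\[
J=\inf_\pi\E\max\big\{\rho^{-B},\ \rho^{-b\,(C_\pi-r)^+}\big\}.
\]
For every $\kappa>0$,
\begin{equation}\label{eq:soft}
P^\square(\rho,r)\le J\le P^\square(\rho,r+\kappa)+\rho^{-B}+\rho^{-b\kappa}.
\end{equation}

\emph{Step 3: backward induction.} Number the half-duplex relays so that their sets of upstream channels satisfy $U_1\subseteq\dots\subseteq U_m$. Under any policy, the joint law of the first $j$ modes depends only on $U_j$. Let $p_j\in[0,1]^{2^{j-1}}$ list the probabilities that relay $j$ transmits, given the modes of relays $1,\dots,j-1$. Then $p_j$ is a function of $U_j$. Conversely, any such functions define a policy by sequential sampling.

The law $\lambda_S(p)$ of all the modes is polynomial in $p=(p_1,\dots,p_m)$, and
\[
C_\pi=\min_\Omega\sum_S\lambda_S(p)\log_\rho\det(I+\rho H_{\Omega,S}H_{\Omega,S}^\dagger).
\]
So the integrand $\Phi$ in $J$ is tame. It is also continuous in $(H,p)$, so measurable minimizers exist at every stage, and
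\[
J=\E_{U_1}\min_{p_1}\ \E_{U_2\setminus U_1}\min_{p_2}\ \cdots\ \min_{p_m}\ \E_{\text{other channels}}\,\Phi .
\]

\emph{Step 4: the limit.} By Lemma~\ref{lem:tame}, $J$ is tame, with no variable $z$ left. A positive semialgebraic function of $\rho$ is asymptotic to a constant times a computable rational power of $\rho$. Hence $-\log_\rho J$ tends to a semialgebraic function $g(r,b)$ that we can compute. By \eqref{eq:soft},
\[
\min\{d^+(r+\kappa),\,b\kappa\}\le g(r,b)\le d(r).
\]
Let $b\to\infty$ and then $\kappa\to0$. This gives $d(r)=d^+(r)=\sup_b g(r,b)$, and one more quantifier elimination describes the graph.
\epf

\begin{cor}\label{cor:bi}
For a network with bidirectional links, the DMT is the exponent of
\[
\Pr\Big\{\max_\lambda\min_\Omega\sum_S\lambda_S\,\varphi(H_{\Omega,S})<r\Big\},
\]
where $\lambda$ ranges over all distributions on the modes. It is attained with receiver channel knowledge only, and it is computable exactly.
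\end{cor}

\bpf
Every channel is upstream of every relay. Apply Theorems~\ref{thm:policy} and~\ref{thm:nested}.
\epf

\section{A Robust Test for Diophantine Equations}\label{sec:game}

A \emph{system} has integer unknowns $n_1,\dots,n_k$ and the constant $n_0=1$. It consists of \emph{sum equations} $n_a+n_b=n_c$ and \emph{product equations} $n_an_b=n_c$. We always include the product equations $n_0n_b=n_b$ for all $b$. Any polynomial equation takes this form once its intermediate results are named. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, no algorithm decides whether a system is solvable.

\subsection{The Game}

Let $\T=\R/\Z$, $\G=\R\times\T$ and $\one=(1,0)\in\G$. We write $\bar x$ for the real coordinate of $x\in\G$. Let $\|u\|$ be the distance from $u\in\T$ to $0$, or the larger of the two distances for $u\in\T^2$. Fix an integer $q\ge60$, let $\T_q\subset\T$ be the multiples of $1/q$, and write $u\approx0$ for $\|u\|\le4/q$.

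The \emph{questions} are $x_1,x_2,x_3,y_1,y_2,y_3\in\G$. There are fifteen players $(i,j)$, with $0\le i,j\le3$ and $(i,j)\ne(0,0)$. Player $(i,j)$ sees $x_i$ if $i\ge1$, and $y_j$ if $j\ge1$. For $i,j\ge1$ the answers are as follows.
\begin{itemize}
\item Player $(i,0)$ gives $f_{i,0},\dots,f_{i,k}\in\T_q$ and a bit, its \emph{flag}.
\item Player $(0,j)$ gives only a flag.
\item Player $(i,j)$ gives $p_{ij,e}\in\T_q^2$ for each product equation $e$.
\end{itemize}
Flags play no role until Section~\ref{sec:hard}.

A \emph{thread} $(g_1,g_2,g_3)$ is either $(f_{i,b})_{i=1}^3$ for a fixed $b$, or a fixed coordinate of $(p_{ij,e})_{i=1}^3$ for fixed $j$ and $e$. For a product equation $e:\ n_an_b=n_c$, write $u\sim_e0$ if
\[
u+\kappa\,(f_{1,0},f_{1,a})\approx0\quad\text{for some }\kappa\in\{0,1,2,3\}.
\]
There are seven tests. Each of the first six comes with a relation among the questions, and its condition must hold for all threads or equations.
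\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Test & Relation & Condition for passing\\
\hline
$\s X_3$ & $x_1+x_2+x_3=0$ & $g_1+g_2+g_3\approx0$\\
$\s X_4$ & $x_1+x_2=0$ & $g_1+g_2\approx0$, and $f_{1,a}+f_{1,b}-f_{1,c}\approx0$ for sum equations\\
$\s X_5$ & $x_1+x_2+\one=0$ & $g_1+g_2\approx0$\\
$\s Y_3$ & $y_1+y_2+y_3=0$ & $p_{11,e}+p_{12,e}+p_{13,e}\sim_e0$\\
$\s Y_4$ & $y_1+y_2=0$ & $p_{11,e}+p_{12,e}\sim_e0$\\
$\s Y_5$ & $y_1+y_2+\one=0$ & $p_{11,e}+p_{12,e}+(f_{1,b},f_{1,c})\sim_e0$\\
$\s N$ & none & $\|f_{1,0}+f_{2,0}+f_{3,0}\|>1/10$\\
\hline
\end{tabular}
\end{center}

The $\s X$ tests force the answers to be characters in $x$, so that they encode integers. The $\s Y$ tests ask for a staircase in $y$ that climbs from one encoded vector to another in steps of a third. Test $\s N$ rules out the trivial character.

\subsection{Completeness}

Given a solution and an integer $\lambda\ge0$, the \emph{honest answers} are
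\begin{equation}\label{eq:honest}
f_{i,b}=\lambda n_b\bar x_i,\qquad p_{ij,e}=\lfloor n_b\bar y_j\rfloor\,\lambda\bar x_i\,(1,n_a)\quad(e:\ n_an_b=n_c),
\end{equation}
reduced modulo $1$ and rounded to $\T_q$.

\begin{lem}\label{lem:complete}
For $\lambda=0$ the honest answers always pass the first six tests. In general they pass any of these tests whose relation holds in the real coordinate up to an error $\Delta$, provided that $|\Delta|(1+\lambda)(1+\max_j|\bar y_j|)$ is below a constant depending only on $q$ and the solution.
\end{lem}

\bpf
The first claim is clear. Rounding contributes at most $3/q$ to any condition, so consider the unrounded answers. A thread has the form $g_i=m\bar x_i$ for a single integer $m=O(\lambda(1+\max_j|\bar y_j|))$. So in the $\s X$ tests it sums to $m\Delta$ modulo $1$. The conditions for sum equations hold exactly.

In the $\s Y$ tests the left side is $(f_{1,0},f_{1,a})$ times an integer, because $(f_{1,b},f_{1,c})=n_b(f_{1,0},f_{1,a})$. This integer equals $n_b\Delta$ minus the sum of at most three fractional parts. If $|n_b\Delta|<1$, it lies in $\{0,-1,-2,-3\}$.
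\epf

\subsection{Soundness}

Let $D=[0,1)\times\T$, $I=[-2,2]\times\T$ and $I'=[-5,5]\times\T$. We attach a distribution of questions to each test. In each of them, the questions not mentioned are independent and uniform on $I'$.
\begin{itemize}
\item For $\s X_3$, the points $x_1,x_2$ are independent and uniform on $I$, and $x_3$ is given by the relation.
\item For $\s X_4$ and $\s X_5$, the point $x_1$ is uniform on $I$, and $x_2$ is given by the relation.
\item The $\s Y$ tests are treated in the same way, with $y$ in place of $x$.
\item For $\s N$, the points $x_1,x_2,-x_3$ are independent and uniform on $D$.
\end{itemize}
In all cases each single question has density at most $10$ with respect to the uniform law on $I'$.

\begin{lem}\label{lem:sound}
For every $\eta>0$ there are $q$ and $\delta>0$, not depending on the system, with the following property. Suppose the system is unsolvable, and a deterministic measurable strategy fails each of the first six tests with probability at most $\delta$. Then it passes $\s N$ with probability at most $\eta/2$.
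\end{lem}

\bpf
In this proof \emph{small} means bounded by an absolute function of $(1/q,\delta)$ that tends to $0$ with its arguments. \emph{Most} means all but a small fraction. Each step concerns one thread or one equation, so the number of equations never enters.

Identify $D$ with $\T^2=\G/\Z\one$, whose characters $\langle\alpha,\cdot\rangle$ are indexed by $\alpha\in\Z^2$. The \emph{index} of a function $g:D\to\T$ is the $\alpha$ at which the Fourier coefficient of $e^{2\pi ig}$ has the largest modulus, with ties broken in a fixed order. Call $g$ \emph{nearly affine} if its mean distance from $\langle\alpha,\cdot\rangle+\text{const}$ is small, where $\alpha$ is its index.

\emph{Step 1: characters.} Let $g_1,g_2,g_3:\G\to\T$ violate the thread conditions of $\s X_3,\s X_4,\s X_5$ with small probability. Tests $\s X_4$ and $\s X_5$ at $x_1=-x'$ show that $\|g_2(x')-g_2(x'-\one)\|$ is small for most $x'\in D$. For $x,x'\in D$, let $w\in D$ represent $x+x'$ modulo $\one$. Either $w=x+x'$ or $w=x+(x'-\one)$. Applying $\s X_3$ to the appropriate pair, we find that
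\begin{equation}\label{eq:blr}
\|g_1(x)+g_2(x')+g_3(-w)\|\ \text{ is small for most }x,x'\in D.
\end{equation}
Define functions on $\T^2$ by $u_1=e^{2\pi ig_1}$, $u_2=e^{2\pi ig_2}$ and $u_3(w)=e^{-2\pi ig_3(-w)}$. Then
\[
\sum_\alpha\hat u_1(\alpha)\hat u_2(\alpha)\overline{\hat u_3(\alpha)}=\E\,u_1(x)u_2(x')\overline{u_3(x+x')}
\]
is close to $1$. By Parseval and Cauchy--Schwarz, some $|\hat u_1(\alpha)|$ is close to $1$. The other coefficients of $u_1$ are then small, so $|\hat u_2(\alpha)|$ and $|\hat u_3(\alpha)|$ are close to $1$ as well. Thus $g_1$, $g_2$ and $-g_3(-\,\cdot\,)$ are nearly affine, with a common index.

\emph{Step 2: approximate identities are exact on indices.} Consider an integer combination of nearly affine functions, with a bounded number of terms and bounded coefficients. Suppose it is $\approx0$ on at least a tenth of $D$. Then the same combination of the indices is zero. Otherwise it would be close in mean to a nontrivial character plus a constant, and that function is uniformly distributed on $\T$.

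By Step 1 each $f_{1,b}$ is nearly affine. Let $\alpha_b$ be its index. By $\s X_4$ and Step 2, we have $\alpha_a+\alpha_b=\alpha_c$ for every sum equation.

\emph{Step 3: passing to a countable group.} Fix a product equation $e:\ n_an_b=n_c$, and let
\[
A=(\Z^2\times\Z^2)\big/\,\Z(\alpha_0,\alpha_a).
\]
Let $h_j(y)\in A$ be the class of the pair of indices of $x\mapsto p_{1j,e}(x,y)$. This is a measurable function of $y$. By Markov's inequality and Step 1, both coordinates of $p_{1j,e}(\cdot,y)$ are nearly affine for most $y\in I'$.

In each $\s Y$ test, for most $(y_1,y_2,y_3)$, the condition holds for at least half of the $x_1\in D$. One value of $\kappa$ then works on an eighth of $D$. By Step 2, each of the following holds for most questions of the corresponding test:
\begin{align}
h_1(y_1)+h_2(y_2)+h_3(-y_1-y_2)&=0,\label{eq:y3}\\
h_1(y_1)+h_2(-y_1)&=0,\label{eq:y4}\\
h_1(y_1)+h_2(-y_1-\one)+(\alpha_b,\alpha_c)&=0.\label{eq:y5}
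\end{align}

\emph{Step 4: a countably valued function cannot drift.} Let $y,y'$ be independent and uniform on $D$, and fix $s\in[0,1]$. Apply \eqref{eq:y3} at $(y'+s\one,-y-s\one)$ and at $(y',-y)$. The terms in $h_3$ coincide. So, except with a probability that is small uniformly in $s$,
\[
h_2(-y-s\one)-h_2(-y)=h_1(y')-h_1(y'+s\one).
\]
The two sides are independent. Hence the left side takes a single value $m(s)\in A$ with probability at least $3/4$.

Translation is continuous in measure and $A$ is countable. Therefore $h_2(-y-s\one)=h_2(-y-s'\one)$ with probability tending to $1$ as $s'\to s$. It follows that $m$ is locally constant, so $m(1)=m(0)=0$. We can thus choose $y_1\in D$ that satisfies $h_2(-y_1-\one)=h_2(-y_1)$ together with \eqref{eq:y4} and \eqref{eq:y5}. This gives
\begin{equation}\label{eq:div}
(\alpha_b,\alpha_c)\in\Z\,(\alpha_0,\alpha_a).
\end{equation}

\emph{Step 5: conclusion.} Suppose $\alpha_0\ne0$. Applied to the equations $n_0n_b=n_b$, relation \eqref{eq:div} gives integers $n_b$ with $\alpha_b=n_b\alpha_0$. For a general product equation, the multiplier in \eqref{eq:div} must then be $n_b$, so $n_c=n_an_b$. The sum equations hold by Step 2. The system is therefore solvable, contrary to assumption.

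Hence $\alpha_0=0$. By Step 1, the functions $f_{1,0}$ and $f_{2,0}$ are close to constants on $D$, and so is $f_{3,0}$ on $-D$. By \eqref{eq:blr} these constants have a small sum. So $\s N$ is passed with small probability.
\epf

\section{Networks that Are Not Nested}\label{sec:hard}

Put $\theta=1/100$ and $\eta=1/400$, and take $q$ and $\delta$ from Lemma~\ref{lem:sound}. Let $\eps>0$ be a small absolute rational constant, to be fixed in Lemma~\ref{lem:no}.

The questions will be fading coefficients and the answers will be modes. When the relation of a test nearly holds, a determinant nearly vanishes and one cut loses rate. No player can see this happen, and the target rate survives only if the test is passed.

\subsection{Construction}

Every node below has equal numbers of transmit and receive antennas. Nodes are full-duplex unless stated otherwise. \emph{Large} nodes, which include $\s s$ and $\s d$, have $M$ antennas, where $M$ is chosen last.

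\subsubsection{Pipes}
A \emph{pipe} joins two large nodes. A pipe of integer capacity $c$ is a relay with $c$ antennas. A pipe of capacity $399/400$ is a chain of three relays: one with a single antenna, a large half-duplex one, and one with $399$ antennas. If the middle relay listens with probability $l$, then one of its two edges carries at most $\min\{l,399(1-l)\}\le399/400$, with equality for $l=399/400$. Parallel combinations give pipes of every capacity $c\ge400$ for which $400c$ is an integer.

\subsubsection{Sensors}
A \emph{sensor} consists of single-antenna \emph{column} nodes and single-antenna \emph{row} nodes, with edges from columns to rows. The coefficients of these edges are the fragile ones. A \emph{hidden sensor} has one column and one row. A \emph{triangle} has three columns and five rows, with matrix rows
\[
(h_1,h_1',0),\qquad(0,h_2,h_2'),\qquad(h_k',0,h_k)\quad(k=3,4,5).
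\]
Define $Z_j\in\mathbb C/2\pi i\Z$ by $e^{Z_j}=-h_j/h_j'$. Rows $1,2,k$ have determinant
\begin{equation}\label{eq:det}
h_1h_2h_k+h_1'h_2'h_k'=h_1'h_2'h_k'\,\big(1-e^{Z_1+Z_2+Z_k}\big).
\end{equation}
Let $\Lambda$ represent $Z_5-Z_4$, with imaginary part in $[0,2\pi)$. If $\re\Lambda\neq0$, then $\iota(t,\phi)=t\Lambda+2\pi i\phi$ is an isomorphism from $\G$ to $\mathbb C/2\pi i\Z$.

We use two triangles, $\s X$ and $\s Y$. The first defines questions by
\begin{equation}\label{eq:quest}
\iota(x_1)=Z_1,\qquad\iota(x_2)=Z_2+Z_4,\qquad\iota(x_3)=Z_3-Z_4,
\end{equation}
and the second defines $y_1,y_2,y_3$ in the same way. Then $Z_1+Z_2+Z_k=0$ is exactly the relation of test $\s X_k$ or $\s Y_k$. We also use two hidden sensors, $\s N$ and $\s F$.

\subsubsection{Hubs}
There are ten large nodes called \emph{hubs}. Hub $t$ hears a set $R_t$ of rows. It has an \emph{allowance} $c_t$ and a \emph{payoff} $W_t$, which is a function of the tuple of all answers.
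\begin{center}
\begin{tabular}{|l|l|c|l|}
\hline
Hub $t$ & Rows $R_t$ & $c_t$ & $W_t$ (zero otherwise)\\
\hline
$\s X_0,\ \s Y_0$ & rows $1,2$ of its triangle & $39/20$ & $300$ if some flag is raised\\
$\s X_k,\ \s Y_k\ (k=3,4,5)$ & row $k$ of its triangle & $1/10$ & $-1$ if its test fails\\
$\s N$ & row of sensor $\s N$ & $1/20+\eta$ & $1$ if test $\s N$ is passed\\
$\s F$ & row of sensor $\s F$ & $1/20$ & $-1$ if some flag is raised\\
\hline
\end{tabular}
\end{center}
For a set $K$ of hubs, $\varphi(R_K)$ denotes $\varphi$ of the sensor submatrix formed by their rows. The flags let players make up for rare fades that they can see, and hub $\s F$ prevents their use at other times.

\begin{constr}\label{con}
Given a system, connect the nodes as follows.
\begin{enumerate}
\item There are large nodes $\s I$ and $\s O$. Every column hears $\s I$.
\item For each player and each of its possible answers there is a large half-duplex \emph{answer node}. It hears $\s I$ and is heard by $\s O$. An answer node of player $(i,j)$ also hears rows $4$ and $5$ of both triangles, row $i$ of $\s X$ if $i\ge1$, and row $j$ of $\s Y$ if $j\ge1$.
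\item For each pair of answer nodes of the same player there is a \emph{guard} with $L=\lceil3/\eps\rceil$ antennas. It hears $\s s$ and is heard by both nodes of the pair. Let $\Theta$ be the number of guards.
\item For each hub $t$ and each tuple $\sigma$ of answers there are $300-W_t(\sigma)$ single-antenna \emph{clause nodes}. Each is heard by hub $t$, and hears all answer nodes except the fifteen named in $\sigma$. Let $b_t+300$ be the number of clause nodes of hub $t$. Clearly $b_t\ge400$.
\item A pipe of capacity $b_t+c_t$ joins hub $t$ to $\s d$. Put $\Sigma=\sum_t(b_t+c_t)$. A pipe of capacity $\lceil\Sigma\rceil+1$ joins $\s s$ to $\s I$, and a pipe of capacity $L\Theta$ joins $\s O$ to $\s d$.
\end{enumerate}
Put $r_0=L\Theta+\Sigma-1/20$ and $r=r_0-4\eps$.

Finally put $\kappa=\eps/(2L\Theta+2\sum_t(b_t+300))$. Choose an even integer $M_0$ such that $\kappa M_0\ge r_0+1$, $\eps M_0\ge4$, and every node that is not large has at most $M_0/2$ antennas. Take $M$ so that each large node can reserve $2M_0$ separate antennas for each outgoing edge, and $M_0$ for each incoming edge.
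\end{constr}

The network is acyclic. The reserved antennas define an $(M_0/2)$-block on every edge that has a large endpoint. Among the fragile coefficients, those upstream of an answer node belong only to the rows that it hears. So it can learn its player's questions and no others.

Suppose that exactly one answer node of each player transmits, and let $\sigma'$ be the resulting tuple. A clause node of $\sigma$ hears a transmitter if and only if $\sigma\ne\sigma'$. Hence
\begin{equation}\label{eq:clause}
\#\{\text{clause nodes of hub $t$ that hear a transmitter}\}=b_t+W_t(\sigma').
\end{equation}

\subsection{Solvable Systems}

\begin{lem}\label{lem:yes}
If the system is solvable, then $\Po(\rho,r_0-3\eps)\le\rho^{-1+o(1)}$.
\end{lem}

\bpf
\emph{The policy.} The middle relays of the pipes listen with probability $399/400$. With probability $\kappa$ all answer nodes listen, and with probability $\kappa$ they all transmit. We call these the service phases. At all other times exactly one node of each player transmits, chosen by \eqref{eq:honest}. The shared integer $\lambda$ is $0$ with probability $1-\theta$, and is otherwise uniform on $\{1,\dots,\lceil\rho^{2\theta}\rceil\}$.

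Say that there is a \emph{defect} if, in some triangle, a coefficient has modulus below $\rho^{-\theta}$, or $|\re(Z_k-Z_l)|<\rho^{-\theta}$ for distinct $k,l\in\{3,4,5\}$. Every defect is visible to some player who has a flag. A player who sees a defect raises its flag on a shared event of probability $\theta$. No other flags are raised.

Let $\bar W_t$ be the mean payoff outside the service phases. By Lemma~\ref{lem:complete}, $\bar W_t\ge-\theta$ for all $t$. The payoffs of $\s X_0$ and $\s Y_0$ have mean $3$ if there is a defect, and $0$ otherwise.

\emph{The good event.} For each determinant \eqref{eq:det} and each hidden coefficient, write its squared modulus as $\rho^{-\beta}$. Conditioning on all entries but one shows that $\Pr\{\beta>u\}\le\rho^{-u+o(1)}$ for $u>0$.

Each $\re Z_j$ has a bounded unimodal density and a finite mean. So a defect has probability $O(\rho^{-\theta})$, and so does the event $\|\bar x_1+\bar x_2+\bar x_3\|<\rho^{-\theta}$. The four sensors are independent. Therefore, outside probability $\rho^{-1+o(1)}$, all of the following hold.
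\begin{enumerate}
\item[(a)] Every $\beta$ is at most $1$, every fragile coefficient has modulus at most $\ln\rho$, and each of the rows $3,4,5$ of each triangle has $\varphi\ge0.4$.
\item[(b)] At most one sensor has a $\beta$ above $0.6$.
\item[(c)] If a hidden sensor has $\beta>1-\theta$, then there is no defect and $\|\bar x_1+\bar x_2+\bar x_3\|\ge\rho^{-\theta}$.
\item[(d)] The conclusion of Lemma~\ref{lem:robust} holds, with $s=M_0/2$.
\end{enumerate}
We assume this from now on, with $\rho$ large.

\emph{The sensors.} For one sensor and a set $K$ of its hubs, put
\[
V(K)=\varphi(R_K)+\sum_{t\in K}\bar W_t+\sum_{t\notin K}c_t,
\]
where the last sum is over the other hubs of that sensor. Call $V(\emptyset)-\min_KV(K)$ the \emph{shortfall} of the sensor. We claim that it is at most $1/20$, and that it is zero if all the $\beta$'s of the sensor are at most $0.6$.

For a triangle, $V(\emptyset)=2.25$. We name its hubs by their subscripts. If $K\neq\emptyset$ and $0\notin K$, then $V(K)\ge1.95+0.4-3\theta>2.25$. If $0\in K$ and there is a defect, then $V(K)\ge3-3\theta$. With no defect, three cases remain.
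\begin{itemize}
\item $K=\{0\}$. The minor $h_1h_2$ gives $V\ge2-4\theta+0.3>2.25$.
\item $K\supseteq\{0,k,l\}$. Rows $1,k,l$ have a determinant of modulus $|h_1'h_k'h_l|\,|1-e^{Z_k-Z_l}|\ge\rho^{-4\theta}/2$. So $V\ge3-11\theta-o(1)>2.25$.
\item $K=\{0,k\}$. Here $V\ge3-\beta+0.2+\bar W_k$. This exceeds $2.25$ if $\beta\le0.6$, and is at least $2.2$ if $\beta\le1-\theta$. If $\beta>1-\theta$, then by \eqref{eq:det} the relation of the test holds in the real coordinate with error $O(\rho^{-1/2+5\theta})$. Also $\lambda=O(\rho^{2\theta})$ and $|\bar y_j|=O(\rho^\theta\ln\rho)$. By Lemma~\ref{lem:complete} the test is always passed, so again $V\ge2.2$.
\end{itemize}

For a hidden sensor, $V(\{t\})\ge1-\beta+\bar W_t$, which exceeds $c_t$ if $\beta\le0.6$. We must show that it is always at least $0$ for $\s F$, and at least $\eta$ for $\s N$. This is clear if $\beta\le1-\theta$. Otherwise (c) applies, and $\bar W_{\s F}=0$. Put $u=\bar x_1+\bar x_2+\bar x_3$. Given $\lambda\neq0$, the mean of $\cos2\pi\lambda u$ is $O(\rho^{-\theta})$, so $\|\lambda u\|>1/8$ with probability at least $0.4$. Test $\s N$ is then passed, since $q\ge60$. Thus $\bar W_{\s N}\ge0.4\,\theta>\eta$. This proves the claim. By (b), the four shortfalls sum to at most $1/20$.

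\emph{The cuts.} Fix a cut $\Omega$. By (d) we may add up the sizes of disjoint blocks that cross it, at a total loss of $\eps+o(1)$. A pipe leading from $\Omega$ to its complement contributes at least its capacity. If an edge from $\s I$ to an answer node, or from an answer node to $\s O$, crosses the cut, then a service phase alone contributes $\kappa M_0\ge r_0+1$. Suppose that no such edge crosses.

If $\s O\notin\Omega$, then $\s I$ and all the answer nodes lie outside $\Omega$. The pipe into $\s I$ contributes $\lceil\Sigma\rceil+1$. Outside the service phases each guard contributes $L$, on its incoming edge or on the edge to a listening answer node. The total is at least $r_0+1-\eps$.

If $\s O\in\Omega$ and $\s I\notin\Omega$, the pipes into $\s I$ and out of $\s O$ contribute at least $r_0+1$.

If $\s O,\s I\in\Omega$, then all answer nodes lie in $\Omega$. Let $K$ be the set of hubs outside $\Omega$. The pipes contribute $L\Theta+\sum_{t\notin K}(b_t+c_t)$. A clause node of a hub in $K$ contributes $1$ whenever it hears a transmitter, on whichever side it lies. By \eqref{eq:clause}, the clause nodes give at least $\sum_{t\in K}(b_t+\bar W_t)-\eps$, where $\eps$ covers the service phases.

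A row of $R_K$ inside $\Omega$, or a column outside $\Omega$, contributes $1$ on its edge to its hub or from $\s I$. Its removal lowers $\varphi(R_K)$ by at most $1+o(1)$. So the sensors contribute at least $\varphi(R_K)-o(1)$, and this quantity is additive over the four sensors. The total is at least $L\Theta+\Sigma-\eps-o(1)$ minus the sum of the shortfalls.

In all cases the value of the cut is at least $r_0-2\eps-o(1)$.
\epf

\subsection{Unsolvable Systems}

\begin{lem}\label{lem:no}
Let $\eps$ be a sufficiently small absolute constant. If the system is unsolvable, then $d^+(r)\le1-\eps$.
\end{lem}

\bpf
Suppose not. By Theorem~\ref{thm:policy}, along a sequence $\rho\to\infty$ there are policies with $\Pr\{C_\pi<r\}=o(\rho^{-(1-\eps)})$. Define the answer of a player by the first of its nodes that transmits, or by a fixed default if none does. A \emph{collision} occurs when two nodes of one player transmit.

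\emph{Eight random channels.} We use the seven question distributions of Section~\ref{sec:game}. We add an eighth, for $\s F$, in which all six questions are independent and uniform on $I'$. Each distribution is turned into a random channel as follows.

Set aside the coefficients $h_1,h_2,h_3$ of both triangles and the two hidden coefficients. Draw all the others from their true law, conditioned on all moduli lying in $[1,2]$ and on $\re\Lambda\ge1/2$ in both triangles. This event has positive probability, independent of $\rho$. Draw $\nu_{\s X}$ and $\nu_{\s Y}$ uniformly from the disc of radius $\rho^{-(1-\eps)/2}$.

Given the questions, define $h_1,h_2,h_3$ by \eqref{eq:quest}, except that $Z_1=\iota(x_1)+\nu_{\s X}$. Do the same in triangle $\s Y$. In the channel for $\s N$ or $\s F$, draw the corresponding hidden coefficient uniformly from the same small disc. Draw all other hidden coefficients uniformly from the unit disc.

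In each of the eight channels all coefficients are bounded. One complex coordinate is uniform on a small disc given the rest, and the rest have a bounded joint density. So the channel has density $O(\rho^{1-\eps})$ with respect to the true law. Consequently $C_\pi\ge r$ with probability $1-o(1)$ in each of them.

Let $\omega$ consist of $\xi$, the coefficients not set aside, and $\nu_{\s X},\nu_{\s Y}$. Its law is the same in all eight cases, and it is independent of the questions. Given $\omega$, each player's answer is a measurable function of its own questions. Thus $\omega$ determines one deterministic strategy, common to all eight cases.

\emph{Collisions are rare.} Fix a channel with $C_\pi\ge r$, and let $\Omega$ consist of $\s s$ and the guards. The source contributes at most $\lceil\Sigma\rceil+1+o(1)$. A guard contributes at most $L+o(1)$, and nothing when both of its answer nodes transmit. Since $\lceil\Sigma\rceil+1+L\Theta-r<2.05+4\eps$, a collision has probability at most $3/L\le\eps$ over $\xi$.

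\emph{Tests are passed.} In the channel for $\s X_k$ let $K=\{\s X_0,\s X_k\}$, and similarly for $\s Y_k$. In the channel for $\s N$ or $\s F$, let $K$ be that single hub. On the sink side put $\s d$ and the hubs of $K$, with their rows, clause nodes and pipes. Cut the pipes from the other hubs and from $\s O$ where they carry least. Put all remaining nodes in $\Omega$. No edge from a row to an answer node leaves $\Omega$.

In the absence of a collision, the left side of \eqref{eq:clause} is at most the right side. It never exceeds the right side by more than $301$. Subadditivity of $\varphi$ therefore gives
\[
r\le L\Theta+\Sigma-\sum_{t\in K}c_t+\varphi(R_K)+\sum_{t\in K}\E_\xi W_t+602\,\eps+o(1).
\]
For a triangle, $\sum_{t\in K}c_t=2+1/20$. By \eqref{eq:det} and \eqref{eq:minor}, $\varphi(R_K)\le2+\eps+o(1)$. For a hidden sensor, $\varphi(R_K)\le\eps+o(1)$. Now average over the channel. For large $\rho$ we obtain, each in its own distribution,
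\begin{align*}
\Pr\{\text{some flag}\}&\le610\,\eps&&\text{for }\s F,\\
\Pr\{\s N\text{ is passed}\}&\ge\eta-610\,\eps&&\text{for }\s N,\\
\Pr\{\text{the test fails}\}&\le300\Pr\{\text{some flag}\}+610\,\eps&&\text{for }\s X_k,\s Y_k.
\end{align*}
Given $\omega$, each of the six flags depends on a single question. That question has density at most $10$ relative to its law under $\s F$. So in every distribution some flag is raised with probability at most $60\cdot610\,\eps$. Hence each of the first six tests fails with probability at most $C\eps$, where $C$ is absolute.

By Markov's inequality, the strategy given by $\omega$ satisfies the hypothesis of Lemma~\ref{lem:sound} except with probability $6C\eps/\delta$. That lemma gives
\[
\eta-610\,\eps\le\eta/2+6C\eps/\delta .
\]
Since $\eta$, $C$ and $\delta$ are absolute, this is false for a small enough absolute $\eps$.
\epf

\subsection{The DMT Cannot Be Approximated}

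\begin{thm}\label{thm:hard}
There are an absolute constant $\eps>0$ and an algorithm that maps each system to an acyclic network and a rational $r>0$, such that
\[
\text{solvable}\ \Longrightarrow\ d(r)\ge1,\qquad\qquad\text{unsolvable}\ \Longrightarrow\ d(r)\le d^+(r)\le1-\eps .
\]
Hence no algorithm computes $d(r)$ to within $\eps/3$ for all networks. This holds within each of the following classes:
\begin{enumerate}
\item networks of half-duplex and full-duplex relays, in which each node has equal numbers of transmit and receive antennas;
\item networks in which every relay is half-duplex.
\end{enumerate}
\end{thm}

\bpf
For the first class, use Construction~\ref{con}, Lemmas~\ref{lem:yes} and~\ref{lem:no}, and Theorem~\ref{thm:policy}. For the second, apply Lemma~\ref{lem:split} with $r'=r_0-3\eps$. An approximation to within $\eps/3$ would decide whether the system is solvable.
\epf

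\begin{cor}\label{cor:conv}
Suppose an algorithm, given a network and a rational $r$, lists a finite or infinite sequence of rational upper bounds on $d(r)$, all of them valid. Then there are a network and an $r$ for which every listed bound exceeds $d(r)$ by at least $\eps$.
\end{cor}

\bpf
On the networks of Theorem~\ref{thm:hard}, a bound below $1$ certifies that the system is unsolvable. If such a bound appeared for every unsolvable system, we could decide solvability by searching in parallel for the bound and for a solution. So for some unsolvable system all the bounds are at least $1$, while $d(r)\le1-\eps$.
\epf

\begin{note}
The corollary applies to the cut-set bound, which is computable by the proof of Theorem~\ref{thm:nested}. It applies equally to any computable hierarchy of refinements of that bound, and to the collection of all upper bounds provable in a sound formal system.
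\end{note}

\begin{thebibliography}{99}
\bibitem{SBK} K. Sreeram, S. Birenjith and P. V. Kumar, ``Multi-hop cooperative wireless networks: Diversity multiplexing tradeoff and optimal code design,'' arXiv:0802.1888, 2008.
\bibitem{ZT} L. Zheng and D. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{AES} K. Azarian, H. El Gamal and P. Schniter, ``On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{YE} M. Yuksel and E. Erkip, ``Multiple-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{GBK} S. O. Gharan, A. Bayesteh and A. K. Khandani, ``On the diversity-multiplexing tradeoff in multiple-relay network,'' arXiv:0803.3117.
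\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{OD} A. \"Ozg\"ur and S. N. Diggavi, ``Approximately achieving Gaussian relay network capacity with lattice-based QMF codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{PAT} S. Pawar, A. S. Avestimehr and D. Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' arXiv:0810.2133.
\bibitem{GGP} D. G\"und\"uz, A. Goldsmith and H. V. Poor, ``Diversity-multiplexing tradeoffs in MIMO relay channels,'' arXiv:0808.2059.
\bibitem{LVY} O. L\'ev\^eque, C. Vignat and M. Yuksel, ``Diversity-multiplexing tradeoff for the MIMO static half-duplex relay,'' arXiv:0812.3404.
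\bibitem{KV} S. Karmakar and M. K. Varanasi, ``The diversity multiplexing tradeoff of the MIMO half-duplex relay channel,'' arXiv:1106.6323.
\bibitem{KO} R. Kolte and A. \"Ozg\"ur, ``Generalized diversity-multiplexing tradeoff of half-duplex relay networks,'' arXiv:1305.3364.
\bibitem{KOD} R. Kolte, A. \"Ozg\"ur and S. Diggavi, ``When are dynamic relaying strategies necessary in half-duplex wireless networks?'' arXiv:1405.1782.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{DS} L. van den Dries and P. Speissegger, ``O-minimal preparation theorems,'' in \emph{Model Theory and Applications}, Quaderni di Matematica, vol. 11, 2002.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, ``Nature log-analytique du volume des sous-analytiques,'' \emph{Illinois J. Math.}, vol. 44, 2000.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.
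\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.
\bibitem{EP} D. Elkouss and D. P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' arXiv:1601.06101.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. System Sci.}, vol. 47, 1993.
\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan, ``Linearity testing in characteristic two,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{Mat} Y. Matiyasevich, \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\end{thebibliography}

\end{document}
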